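\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\CP{{\cal P}}
\def\CE{{\cal E}}
\def\MZ{{\mathbb{Z}}}
\def\MN{{\mathbb{N}}}

\title{Power Circuits, Carries, and the Reduction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Myasnikov, Ushakov and Won proved that a power circuit with $n$ vertices can be transformed in cubic time into an equivalent reduced circuit with at most $n+1$ vertices. We give a short self-contained proof, with running time $O(n^2\log n)$. The algorithm sorts the vertices of the input and then writes down a new circuit, starting from the marked vertices. The bound $n+1$ comes from counting the carries in a single binary addition. We also derive their application: the quantifier-free theory of the integers with $+$, $-$, $x\cdot 2^{y}$, $x\cdot 2^{-y}$ and $\le$ is decidable in polynomial time.
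\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the reduction theorem for power circuits, including its sharp bound on the number of vertices.

\subsection{Motivation}

A power circuit is an acyclic graph in which the value of a non-leaf vertex is $2$ raised to a signed sum of the values of its children. A path of length $n$ already produces a tower of exponents of height about $n$, so evaluating a circuit is out of the question. Myasnikov, Ushakov and Won \cite{MUW} discovered that the numbers represented in this way can still be compared in polynomial time. This led to polynomial time algorithms for the word problem in the Baumslag group \cite{MUW2} and in Higman's group \cite{DLU}.

These results rest on \emph{reduction}, which replaces a circuit by an equivalent one whose vertices have distinct values. The main technical result of \cite{MUW}, Theorem 5.1 there, says that reduction takes time $O(n^3)$ on a circuit with $n$ vertices, and that the output has at most $n+1$ vertices.

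\subsection{Reduction algorithms}

The algorithm of \cite{MUW} repairs the circuit one vertex at a time. When two vertices have the same value, it doubles one of them, redirects edges and marks, trims the circuit, and repeats. Each repair may create an auxiliary vertex. The bound $n+1$ is obtained by showing that some vertex is deleted between any two such creations, which takes an induction on seven simultaneous invariants.

Later algorithms give up this bound. Diekert, Laun and Ushakov \cite{DLU} achieve quadratic time with up to $3n$ vertices, using a tree of compact sums and an amortized analysis. The simplest reduction procedure we know is that of Laun \cite{Laun}, which works in any base. It also repairs collisions one at a time, by lengthening chains of vertices and propagating carries through the remaining edges. It is shown there to run in time $\tilde O(n^2)$ and to produce at most $2n$ vertices, with a remark that this estimate can be refined. Mattes and Wei{\ss} \cite{MW} give a parallel reduction algorithm. Hitarth, Mansutti and Shabadi \cite{HMS} compute signs in a more general class of circuits without reducing them, by distinguishing short and large distances between exponents. We know of no proof of the bound $n+1$ other than the original one.

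\subsection{Our results}

We prove the theorem of \cite{MUW}, with the same notion of reduced circuit and the same bound $n+1$, in time $O(n^2\log n)$ (Theorem \ref{th:main}). The input circuit is never modified, so there are no collisions to repair and no intermediate circuits to keep track of.

The idea is as follows. Write the values of all non-leaf vertices in binary, one under another, add $k$ further copies of $1$, and sum by the school method. Let $T$ be the set of columns that contain a digit or receive a carry. Every signed sum of some of these numbers can be rewritten with distinct exponents from $T$. For a suitable $k$, every element of $T$ is itself such a signed sum, so $T$ can serve as the set of exponents of a reduced circuit. The extra ones cost $k$ columns, but $k$ is large only when some column is crowded, and a crowded column saves $k-1$. The difference is the one additional vertex.

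This count (Lemma \ref{le:count}) and the construction of the output from the top down are what we believe to be new. The rewriting rules for sums and the use of binary search along a topological order come from \cite{MUW}. Recording only short distances between exponents extends the doubling bits of \cite{MUW}, and the same principle underlies \cite{HMS}. The circuits for arithmetic operations in Section \ref{se:algebra} are those of \cite{MUW,DLU}. No result of these papers is used in our proofs.

Throughout, $\MN=\{0,1,2,\ldots\}$, and time is measured on a random-access machine with words of logarithmic length.

\subsection{Outline}

Section \ref{se:sums} contains four lemmas on signed sums of powers of two. Section \ref{se:circuits} recalls the definitions of power circuits and reduced circuits. In Section \ref{se:reduction} we prove the reduction theorem, and in Section \ref{se:algebra} we apply it to quantifier-free formulas. Section \ref{se:problems} records a question.

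\section{Binary sums}\label{se:sums}

In this section we simplify signed sums of powers of two, count the exponents that can appear in the process, and carry the process out when the exponents are too large to write down.

\subsection{Elementary properties}

A \emph{binary sum} is an unordered, possibly empty, formal sum
$$S=\varepsilon_12^{q_1}+\ldots+\varepsilon_l2^{q_l},\qquad \varepsilon_i=\pm1,\quad q_i\in\MN.$$
Its value is denoted by $N(S)$. We call $S$ \emph{simple} if none of the following rules, in which $\varepsilon=\pm1$, applies to two of its terms:
$$
\begin{array}{lrcl}
{\rm(a)}& \varepsilon2^q-\varepsilon2^q&\to&\mbox{(nothing)},\\
{\rm(b)}& \varepsilon2^q+\varepsilon2^q&\to&\varepsilon2^{q+1},\\
{\rm(c)}& \varepsilon2^{q+1}-\varepsilon2^q&\to&\varepsilon2^{q}.
\end{array}
$$
Each rule preserves the value and decreases the number of terms. Hence every binary sum can be rewritten into a simple one.

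\begin{lemma}\label{le:leading}
If $S$ is a non-empty simple sum and $\varepsilon2^q$ is its term with the largest exponent, then $\varepsilon N(S)>q$.
\end{lemma}

\begin{proof}
The terms of sign $-\varepsilon$ have distinct exponents, all at most $q-2$. Their absolute values therefore add up to less than $2^{q-1}$, and $\varepsilon N(S)>2^{q-1}\ge q$.
\end{proof}

\subsection{Counting carries}

For a finite multiset $X$ of natural numbers and $t\in\MN$ put
$$c_X(t)=\Big\lfloor 2^{-t}\sum_{x\in X,\ x\le t}2^x\Big\rfloor,\qquad T(X)=\{t\in\MN \mid c_X(t)\ge1\}.$$
When the numbers $2^x$, $x\in X$, are added by the school method, $c_X(t)$ is the total in column $t$, carry included.

\begin{lemma}\label{le:columns}
Suppose that the exponents of $S$ form a submultiset of $X$. Then every exponent that occurs while $S$ is rewritten belongs to $T(X)$.
\end{lemma}

\begin{proof}
Fix $t$, and consider the total of $2^q$ over the terms $\pm2^q$ with $q\le t$. No rule increases it, and it is at least $2^t$ whenever a term $\pm2^t$ is present.
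\end{proof}

The next lemma is the source of the bound $n+1$.

\begin{lemma}\label{le:count}
Let $X$ be a multiset of $m$ natural numbers that contains $0$. There is a number $k\le m$ such that the multiset $Y$, obtained by adding $k$ zeros to $X$, has the following properties:
\begin{itemize}
\item[1)] $|T(Y)|\le m+1$.
\item[2)] If $t\in T(Y)$ and $x$ is the largest element of $X$ with $x\le t$, then $t-x\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
For any finite multiset $Z$, the multiplicity of $t$ in $Z$ equals $c_Z(t)-\lfloor c_Z(t-1)/2\rfloor$, where $c_Z(-1)=0$. Since $c_Z(t)=0$ for large $t$, summing over $t$ gives
\begin{equation}\label{eq:carry}
|Z|=\sum_{t\ge0}\lceil c_Z(t)/2\rceil .
\end{equation}
Put $k=\max_t\lceil c_X(t)/2\rceil$. Then $1\le k\le m$ by (\ref{eq:carry}), and for all $t$
$$c_X(t)\le c_Y(t)\le c_X(t)+k\le 3k.$$

Apply (\ref{eq:carry}) to $Y$. Each $t\in T(Y)$ contributes at least $1$, and one of them contributes at least $k$. Thus $m+k\ge (|T(Y)|-1)+k$, which is 1).

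In 2), no element of $Y$ lies in $(x,t]$, so the sums defining $c_Y(x)$ and $c_Y(t)$ are the same, and they are at least $2^t$. Hence $2^{t-x}\le c_Y(x)\le3k<2^{k+1}$.
\end{proof}

\subsection{Sums with large exponents}

Fix $n\ge1$ and put $K=\lfloor\log_2n\rfloor+3$. A \emph{scale} is a sequence of integers $0=x_0<x_1<\ldots<x_r$ with $r<n$. Of a scale we store only the \emph{gaps}
$$g_i=\min(x_{i+1}-x_i,\,K)\quad(i<r),\qquad g_r=K.$$
The \emph{address} of $t\in\MN$ is the pair $(i,t-x_i)$, where $x_i$ is the largest member of the scale with $x_i\le t$. Numbers are ordered as their addresses are ordered lexicographically.

\begin{lemma}\label{le:compute}
Let $S$ be a binary sum with at most $2n$ terms, whose exponents lie on the scale and are given by their addresses. In time $O(n)$ one can:
\begin{itemize}
\item[1)] rewrite $S$ into a simple sum, with exponents given by addresses $(i,j)$, $j<K$;
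\item[2)] find the sign of $N(S)$ and the number $\min(|N(S)|,K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that an exponent $t$ with address $(i,j)$ occurs during rewriting. Lemma \ref{le:columns}, applied to the exponents of $S$, gives $2^t\le2n\cdot2^{x_i}$, so $j+1<K$. Therefore the address of $t+1$ is $(i+1,0)$ if $j+1=g_i$, and $(i,j+1)$ otherwise. This is all that is needed to apply the rules.

Distribute the terms into a sorted list of buckets, one for each exponent. Go up the list, applying (a) and (b) in each bucket until at most one term is left, and inserting the next bucket when (b) requires it. Then go down the list, applying (c) whenever possible. An application of (c) empties position $q+1$, so the terms already passed need no further attention. The result is simple. Since each rule removes a term, both passes take time $O(n)$. This proves 1).

If the result is empty, then $N(S)=0$. Otherwise Lemma \ref{le:leading} gives the sign. For each exponent $t$, with address $(i,j)$, we know
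$$\min(t,K)=\min(g_0+\ldots+g_{i-1}+j,\ K).$$
If the largest exponent is at least $K$, then $|N(S)|>K$ by Lemma \ref{le:leading}. If not, all exponents are known explicitly, and we add up the terms, each of which is less than $2^K\le8n$ in absolute value.
\end{proof}

\section{Power circuits}\label{se:circuits}

In this section we recall the definitions of \cite{MUW}. All our circuits are constant, that is, they have no variables.

A \emph{power circuit} $\CP$ is a finite directed acyclic graph without multiple edges, together with a label $\mu(v,w)=\pm1$ on each edge $v\to w$, a non-empty set $M$ of \emph{marked} vertices, and a sign $\nu(v)=\pm1$ for each $v\in M$. A \emph{leaf} is a vertex without outgoing edges, and its value is $\CE(v)=0$. The values of the other vertices and of the circuit are
$$\CE(v)=2^{e(v)},\quad\mbox{where } e(v)=\sum_{v\to w}\mu(v,w)\CE(w),\qquad\quad \CE(\CP)=\sum_{v\in M}\nu(v)\CE(v).$$
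The circuit is \emph{proper} if $\CE(v)\in\MN$ for all $v$, or equivalently if all $e(v)$ are in $\MN$. Two circuits are \emph{equivalent} if they have the same value. The \emph{trivial} circuit is a single marked leaf.

\begin{definition}
A power circuit is \emph{reduced} if it is trivial or satisfies the following conditions.
\begin{itemize}
\item[(R1)] Every vertex is reachable from a marked vertex. There is exactly one leaf, it is unmarked, and an edge that ends at the leaf is the only edge leaving its origin.
\item[(R2)] Distinct vertices have distinct values.
\item[(R3)] There are no edges $v\to w_1$ and $v\to w_2$ with opposite labels such that $\CE(w_1)=\CE(w_2)$ or $\CE(w_1)=2\CE(w_2)$.
\end{itemize}
\end{definition}

\begin{remark}
Properness is not mentioned in the statement of \cite[Theorem 5.1]{MUW}. Its proof works with sums whose exponents are natural numbers, and improper inputs, which are undefined over $\MZ$, are detected along the way \cite[Lemma 6.1]{MUW}. In \cite{DLU,Laun,MW} properness is part of the definition of a power circuit. We read the theorem in the same way: proper circuits are reduced, and improper ones are recognized as such.
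\end{remark}

\section{Reduction process}\label{se:reduction}

This section is devoted to our main theorem.

\begin{theorem}\label{th:main}
Given a power circuit $\CP$ with $n$ vertices, one can decide in time $O(n^2\log n)$ whether $\CP$ is proper. If it is, one can construct within the same time an equivalent proper reduced circuit $\CP'$ with at most $n+1$ vertices. Moreover, $\CP'$ has no more marked vertices than $\CP$, and the algorithm finds the sign of $\CE(\CP)$.
\end{theorem}

The theorem follows from Lemma \ref{le:sort} and Propositions \ref{pr:size} and \ref{pr:correct}. Let $U$ be the set of non-leaf vertices of $\CP$ and $m=|U|$. Since $\CP$ has a leaf, $m\le n-1$. If $U$ is empty, then $\CE(\CP)=0$ and we output the trivial circuit, so assume that $m\ge1$. For $v\in U$ consider the formal sums
$$S_v=\sum_{v\to w,\ w\in U}\mu(v,w)2^{e(w)},\qquad S_M=\sum_{w\in M\cap U}\nu(w)2^{e(w)}.$$
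Their values are $e(v)$ and $\CE(\CP)$. Each of them uses each $w\in U$ at most once.

\subsection{Sorting the vertices}

\begin{lemma}\label{le:sort}
In time $O(n^2\log n)$ one can decide whether $\CP$ is proper and, if so, compute the gaps of the scale formed by the numbers $e(v)$, $v\in U$, and the address of each $e(v)$.
\end{lemma}

\begin{proof}
Order $U$, in time $O(n^2)$, so that every edge ends at a leaf or at an earlier vertex. The first vertex $v_1$ has $e(v_1)=0$. Suppose that the vertices preceding $v$ have natural exponents and that their scale is known. For each such vertex $u$, the binary sum $S_v-S_u$ has at most $2n$ terms, with exponents on the scale. So Lemma \ref{le:compute} gives the sign of the integer $e(v)-e(u)$ and the number $\min(|e(v)-e(u)|,K)$ in time $O(n)$.

Taking $u=v_1$ shows whether $e(v)<0$, in which case $\CP$ is not proper. Otherwise we locate $e(v)$ on the scale by binary search. If it is a new member, the comparisons with its neighbours give the new gaps, and the addresses are updated in time $O(n)$. Each vertex thus takes time $O(n\log n)$.
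\end{proof}

\subsection{Building the reduced circuit}

The non-leaf vertices of the new circuit are symbols $[t]$, $t\in\MN$, stored in an array indexed by addresses. The vertex $[t]$ is meant to have value $2^t$. All rewriting is done by Lemma \ref{le:compute}.

\begin{algorithm}\label{al:reduce}({\em Reduction})
\\{\sc Input.} A proper circuit $\CP$ and its scale from Lemma \ref{le:sort}, with a vertex $u_i\in U$ such that $e(u_i)=x_i$ chosen for each $i$.
\\{\sc Output.} An equivalent reduced circuit $\CP'$.
\\{\sc Computations.}
\begin{enumerate}
\item[A)] Rewrite $S_M$ into a simple sum. If the result is empty, output the trivial circuit. Otherwise, for each of its terms $\varepsilon2^t$, create the vertex $[t]$ and mark it with sign $\varepsilon$.
\item[B)] Process each created vertex $[t]$ once, as follows. Let $(i,j)$ be the address of $t$. Rewrite
\begin{equation}\label{eq:sum}
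S_{u_i}+\underbrace{2^0+\ldots+2^0}_{j\ \mathrm{terms}}
\end{equation}
into a simple sum. For each term $\varepsilon2^s$ of the result, add an edge $[t]\to[s]$ with label $\varepsilon$, creating $[s]$ if it does not exist yet.
\item[C)] Add an unmarked leaf and an edge with label $1$ from $[0]$ to it. Output the circuit.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{pr:size}
Algorithm \ref{al:reduce} stops in time $O(n^2)$, and its output has at most $n+1$ vertices.
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:count} to the multiset $X$ of the $m$ numbers $e(v)$, $v\in U$, and let $k$ and $Y$ be as there. We claim that $t\in T(Y)$ for every created vertex $[t]$.

At step A this holds by Lemma \ref{le:columns}, since the exponents of $S_M$ form a submultiset of $Y$. Suppose that step B processes a vertex $[t]$ with $t\in T(Y)$. Then $j\le k$ by Lemma \ref{le:count}, so the exponents of (\ref{eq:sum}) also form a submultiset of $Y$. In particular, (\ref{eq:sum}) has at most $m+k\le2n$ terms, and Lemma \ref{le:compute} applies. By Lemma \ref{le:columns} all the resulting exponents $s$ lie in $T(Y)$. This proves the claim.

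Hence at most $|T(Y)|\le m+1\le n$ vertices $[t]$ are created, and each is processed in time $O(n)$. Step C adds one leaf.
\end{proof}

\begin{proposition}\label{pr:correct}
The output $\CP'$ is a proper reduced circuit equivalent to $\CP$, and it has at most $|M|$ marked vertices. The sign of $\CE(\CP)$ is found at step A.
\end{proposition}

\begin{proof}
The sign is given by Lemma \ref{le:compute}, and the bound on marked vertices holds because the rules shorten sums and $M$ is non-empty. If the output is trivial, then $\CE(\CP)=0$ and we are done. Assume that it is not.

The sum (\ref{eq:sum}) has value $x_i+j=t$. By Lemma \ref{le:leading}, the simple sum obtained from it is empty exactly when $t=0$, and all its exponents are less than $t$. So the graph is acyclic, the vertex $[0]$ needed at step C exists, and the leaf added there is the only one. By induction on $t$ we get $\CE([t])=2^t$. Thus $\CP'$ is proper, satisfies (R2), and has value $N(S_M)=\CE(\CP)$.

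The sums that define the edges are simple, so there are no multiple edges and (R3) holds. Finally, each unmarked vertex was created as the end of an edge from an existing vertex, and $[0]$ has no outgoing edge except the one to the leaf. This gives (R1).
\end{proof}

This completes the proof of Theorem \ref{th:main}. It is observed in \cite{MUW} that the bound $n+1$ is sharp. The following example confirms this and illustrates the algorithm.

\begin{example}
Take a circuit with six vertices, of values $0,1,2,8,8,256$, in which the last three are marked with sign $+1$. Its value is $272$ and its scale is $0,1,3,8$. Step A gives $2^4+2^8$. Step B writes
$$8=2^3,\quad 4=(2^0+2^1)+2^0\to2^2,\quad 3=2^0+2^1,\quad 2=2^0+2^0\to2^1,\quad 1=2^0.$$
The output has seven vertices, of values $0,1,2,4,8,16,256$.

No proper reduced circuit for $272$ is smaller. Indeed, the least term of a signed sum of distinct powers of two is, up to sign, the largest power of two dividing the sum. So the least marked vertex has value $16$, and this forces vertices of values $4,2,1,0$ in turn. If there were only one more vertex, its value would have to be $272-16=256$, and it would force a vertex of value $8$.
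\end{example}

\section{Exponential algebra on power circuits}\label{se:algebra}

In this section we deduce the decidability result of \cite{MUW} from Theorem \ref{th:main}. Let
$$\tilde Z=\langle\MZ;\ +,\ -,\ x\cdot2^y,\ x\cdot2^{-y},\ \le\rangle,$$
where $x\cdot2^{\pm y}$ is defined when it is an integer. All integers are allowed as constants and are written in binary.

\begin{theorem}\label{th:qf}
Given a quantifier-free sentence over $\tilde Z$, one can decide in polynomial time whether all its terms are defined and, if so, whether it is true.
\end{theorem}

\begin{proof}
It suffices to decide whether a closed term of length $\ell$ is defined, and to find its sign. For each subterm $u$, from the inside out, we obtain a reduced circuit $\CP_u$ by applying Theorem \ref{th:main} to one of the following circuits.
\begin{itemize}
\item[1)] If $u=0$, take the trivial circuit. If $u$ is a non-zero constant with $b$ digits, take a leaf and vertices of values $2^0,\ldots,2^{b-1}$. The vertex $2^0$ points to the leaf, and the edges leaving $2^i$, $i>0$, are given by the binary digits of $i$. The marks are given by the digits and the sign of $u$.
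\item[2)] If $u=u_1\pm u_2$, take the disjoint union of $\CP_{u_1}$ and $\CP_{u_2}$, with the signs of the marks of $\CP_{u_2}$ multiplied by $\pm1$.
\item[3)] If $u=u_1\cdot2^{\pm u_2}$ and $\CP_{u_1}$ is trivial, take the trivial circuit. If $\CP_{u_1}$ is not trivial, take the disjoint union and, for each marked vertex $v$ of $\CP_{u_1}$, add a vertex $v'$. Give it the outgoing edges of $v$, and an edge with label $\pm\nu(w)$ to each marked vertex $w$ of $\CP_{u_2}$. Mark only the new vertices, with $\nu(v')=\nu(v)$.
\end{itemize}
In each case the circuit has value $u$. It can fail to be proper only in case 3). There the exponents $e(v')=e(v)\pm u_2$ are distinct integers by (R2), so $u$ is an integer if and only if they are all non-negative. Thus $u$ is defined if and only if the circuit is proper, which Theorem \ref{th:main} decides.

By induction, $\CP_u$ has at most as many marked vertices as there are digits in the constants of $u$, hence at most $\ell$. So each subterm adds at most $\ell+2$ vertices to those of its arguments, reduction included. All circuits therefore have $O(\ell^2)$ vertices, and the at most $\ell$ reductions take polynomial time.
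\end{proof}

The proof finds the sign of every subterm, so it also covers the corresponding structures on $\MN$ and $\MN_{>0}$.

\section{Open Problems}\label{se:problems}

The parallel algorithm of \cite{MW} reduces power circuits of depth $D$ by threshold circuits of polynomial size and depth $O(D)$. Our construction is sequential, although the set $T(Y)$ that bounds its output is given by an explicit formula.

\begin{problem}
Can a circuit satisfying (R1)--(R3), with at most $n+1$ vertices, be constructed within the same parallel bounds?
\end{problem}

\end{document}
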